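\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{qes}{Question}
\newcommand{\Aa}{\mathfrak A}
\newcommand{\Bb}{\mathfrak B}
\newcommand{\Hh}{\mathfrak H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\Linf}{L^2_{\infty,\omega}}
\newcommand{\Qed}{\hfill$\Box$\bigskip}

\begin{document}

\title{Two-variable logic keeps weak Beth definability in the infinitary and in the finite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the infinitary two-variable logic $\Linf$ has the weak Beth definability property, answering a question of Andr\'eka and N\'emeti. We also strengthen their theorem on finitary two-variable logic. For a finite theory and a finite implicit definition, existence and uniqueness are needed in finite models only, and triply exponential quantifier rank suffices for the explicit definition. Doubly exponential rank can be necessary.
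\end{abstract}

\section{Introduction}

A theory $\Sigma$ may determine new relations in the models of a theory $\Th$ without supplying formulas for them. A logic has the Beth definability property if such formulas exist whenever $\Sigma$ has at most one solution in each model of $\Th$. The weak Beth definability property wBDP, due to Friedman \cite{Fr}, asks for them only when there is always exactly one solution. In that case $\Sigma$ is called a strong implicit definition.

The $n$-variable fragments FO$n$ of first-order logic lack the Beth property for $n\ge2$ \cite{ACMNS}. For $n\ge3$ they lack wBDP as well, and so do their infinitary versions, see \cite{Ho,AN14}. Ding \cite{Di} recently showed that wBDP also fails for the fluted fragment. In contrast, Andr\'eka and N\'emeti \cite{AN} proved that FO2 has wBDP. Their proof relies on compactness. It gives no bound on the explicit definition, and it does not cover logics that are not compact. They ask whether $\Linf$ has wBDP.

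We show that it does, both over all models and over finite models, and for any number of relations defined simultaneously (Theorem~\ref{inf-thm}). Thus $L^n_{\infty,\omega}$, $n\ge 2$, has wBDP exactly when $n=2$.

For FO2 we weaken the hypothesis of their theorem and sharpen its conclusion. Suppose that $\Th\cup\Sigma$ has length $n$ and that $\Sigma$ has exactly one solution in each \emph{finite} model of $\Th$. Then it has exactly one solution in every model of $\Th$, and this solution is defined by FO2-formulas of quantifier rank at most $2^{2^{2^{O(n)}}}$ (Theorem~\ref{fin-thm}). It follows that being a strong implicit definition is decidable. On the other hand, there are strong implicit definitions of length polynomial in $n$ that need rank at least $2^{2^n}-2$ (Theorem~\ref{low-thm}). One exponential separates the two bounds, and we have not been able to close this gap.

Our starting point is the method of \cite{AN}: solve $\Sigma$ in a model with many automorphisms, and transfer the solution. In the infinitary case we replace compactness by the undefinability of well-order, following Barwise and van Benthem \cite{BvB}. For FO2 we use mosaics, as do Jung and Wolter \cite{JW}, who proved that the existence of an explicit FO2-definition is decidable. Their argument starts from models that are fully back-and-forth equivalent. The main new step in our upper bound is to start from models that are equivalent only up to a finite depth. Elementary bounds of a related kind were recently obtained for hybrid modal logics \cite{JKW}.

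Section~\ref{pat-sec} contains the model construction, and section~\ref{inf-sec} treats $\Linf$. The upper and lower bounds are proved in sections~\ref{fin-sec} and \ref{low-sec}. We end with remarks on the limits of the results.

\section{Patterns and their models}\label{pat-sec}

A language is a set of unary and binary relation symbols, and equality is always available. Formulas use the variables $x,y$ only. In $\Linf$ we may form the conjunction and the disjunction of any set of formulas. A theory is a set of sentences.

In this paper the \emph{type} $\tp(a,b)$ of a pair is the set of \emph{atomic} formulas true of it, and $\tp(a)=\tp(a,a)$. The type $t$ of $(a,b)$ determines $\tp(a)$, $\tp(b)$ and the \emph{converse} $\breve t=\tp(b,a)$. It is \emph{proper} if $a\ne b$.

\begin{Def}[2-isomorphism]
A nonempty $Z\subseteq A\times B$ is a \emph{2-isomorphism} between $\Aa$ and $\Bb$ if the following holds whenever $aZb$:
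\begin{quote}
for each $a'\in A$ there is $b'\in B$ with $a'Zb'$ and $\tp(a,a')=\tp(b,b')$, and for each $b'\in B$ there is such an $a'\in A$.
\end{quote}
It \emph{relates} $(a,a')$ to $(b,b')$ if $aZb$, $a'Zb'$ and the two pairs have the same type.
\end{Def}

Related pairs satisfy the same formulas of $\Linf$, by induction on formulas. Converses, compositions and nonempty unions of 2-isomorphisms are 2-isomorphisms.

We also need the usual approximations. Let $a\equiv_0b$ mean $\tp(a)=\tp(b)$. Let $a\equiv_{\alpha+1}b$ mean that the displayed condition holds with $\equiv_\alpha$ in place of $Z$, and take intersections at limits. These equivalence relations become finer as $\alpha$ grows. Two pairs are \emph{$\alpha$-equivalent} if they have the same type and their corresponding coordinates are $\equiv_\alpha$-equivalent.

The following facts are standard. For each $\alpha$ there is only a set of $\alpha$-equivalence classes, and each is defined by a formula of $\Linf$. If $k$ and the language are finite, then there are finitely many $k$-equivalence classes, each is defined by an FO2-formula of quantifier rank at most $k$, and $k$-equivalent pairs agree on all formulas of rank at most $k$.

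\begin{Def}[Pattern]
A \emph{pattern} consists of a nonempty set $V$ of vertices, a type $\tau_p$ of an element for each $p\in V$, and a set $E(p,q)$ of proper types for all $p,q\in V$, such that:
\begin{description}
\item[(i)] each $t\in E(p,q)$ gives its coordinates the types $\tau_p,\tau_q$, and $\breve t\in E(q,p)$;
\item[(ii)] $E(p,q)\ne\emptyset$ when $p\ne q$;
\item[(iii)] if $E(p,p)=\emptyset$, then $|E(p,q)|=1$ for all $q\ne p$.
\end{description}
A vertex as in (iii) is a \emph{king}. The pattern is \emph{finite} if $V$ and all $E(p,q)$ are. A model $\Aa$ \emph{realizes} it via a surjection $\pi:A\to V$ if, for all $a\in A$ and $q\in V$,
\[\tp(a)=\tau_{\pi a}\quad\mbox{and}\quad\{\tp(a,b):b\ne a,\ \pi b=q\}=E(\pi a,q).\]
\end{Def}

\begin{lem}[Realization lemma]\label{real-lem}
\begin{description}
\item[(i)] Any two realizations of a pattern are 2-isomorphic.
\item[(ii)] If $Z$ is a 2-isomorphism between $\Aa$ and $\Bb$, then they realize one pattern via maps $\pi,\pi'$ such that $aZb$ implies $\pi a=\pi'b$. The pattern is finite if $\Aa$ is.
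\item[(iii)] Every pattern has a realization, and every finite pattern has a finite one.
\end{description}
\end{lem}

\noindent{\bf Proof.} For (i), relate the elements that lie over the same vertex.

For (ii), the largest 2-isomorphism of $\Aa$ with itself is an equivalence relation. Let $V$ be the set of its classes, and let $E(p,q)$ consist of the proper types occurring in $p\times q$. Every $a\in p$ has all the types in $E(p,q)$ towards $q$. If $E(p,p)=\emptyset$ then $p$ has one element, so $|E(q,p)|=1$ for $q\ne p$. Thus we have a pattern, realized by $\Aa$. Put $\pi'b=\pi a$ when $aZb$. This is well defined because $Z$ composed with its converse is a 2-isomorphism. By the back-and-forth condition, $\Bb$ realizes the pattern via $\pi'$.

For (iii) we use the group construction of \cite{AN}, keeping the kings as single points. Take an abelian group $G$ with no element of order 2 such that $|G|>2|E(p,q)|$ for all $p,q$. A cyclic group of odd order will do for a finite pattern, and a rational vector space otherwise. For vertices $p,q$ that are not kings, choose surjections
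\[f_{pq}:G\to E(p,q)\quad(p\ne q),\qquad f_{pp}:G\setminus\{0\}\to E(p,p)\]
such that $f_{qp}(-g)$ is the converse of $f_{pq}(g)$. For $p\ne q$, choose one of the two maps and let it determine the other. For $p=q$, split $G\setminus\{0\}$ into sets $P$ and $-P$, and choose a surjection on $P$.

The universe of the model $\Hh$ consists of the kings and of the points $(p,g)$, where $p$ is not a king and $g\in G$. Points over $p$ get the type $\tau_p$. Distinct points $(p,g),(q,h)$ get the type $f_{pq}(h-g)$. A pair of distinct points that includes a king gets the only type the pattern allows. Then $\Hh$ realizes the pattern. \Qed

Note that each translation $(p,g)\mapsto(p,g+h)$, with the kings fixed, is an automorphism of $\Hh$.

\section{Infinitary two-variable logic has the weak Beth definability property}\label{inf-sec}

\begin{Def}[Implicit and explicit definitions]
Let $\Ll\subseteq\Ll^+$ be languages, and call the symbols in $\Ll^+\setminus\Ll$ \emph{new}. Let $\Th$ be a theory in $\Ll$ and $\Sigma$ a theory in $\Ll^+$. A \emph{solution} in a model of $\Th$ is an expansion of it that satisfies $\Sigma$. We call $\Sigma$ \emph{strong} over $\Th$ if each model of $\Th$ has exactly one solution, and \emph{strong in the finite} if each finite model of $\Th$ does. An \emph{explicit definition} of a new symbol $R$ is an $\Ll$-formula equivalent to $R$ in all models of $\Th\cup\Sigma$.
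\end{Def}

There may be any number of new symbols. We write the proofs for binary $R$. For unary $R$, use elements in place of pairs.

\begin{thm}\label{inf-thm}
Let $\Th$ and $\Sigma$ be theories of $\Linf$, and let $R$ be a new symbol.
\begin{description}
\item[(i)] If $\Sigma$ is strong over $\Th$, then $R$ has an explicit definition in $\Linf$.
\item[(ii)] If $\Sigma$ is strong in the finite, then some $\Ll$-formula of $\Linf$ defines $R$ in all finite models of $\Th\cup\Sigma$.
\item[(iii)] If $\Sigma$ is strong over $\Th$ and both theories are in FO2, then $R$ has an explicit definition in FO2.
\end{description}
\end{thm}

With a single new symbol, (iii) is the theorem of \cite{AN}. All three parts rest on the next lemma, which extends their no-cut lemma and transfer argument.

\begin{lem}[Invariance lemma]\label{inv-lem}
Let $\Th,\Sigma$ be theories of $\Linf$ with $\Sigma$ strong over $\Th$. Let $\Aa,\Bb\models\Th\cup\Sigma$, and let $Z$ be a 2-isomorphism between their $\Ll$-reducts. Then pairs related by $Z$ have the same $\Ll^+$-type. If $\Aa$ and $\Bb$ are finite, it is enough that $\Sigma$ be strong in the finite.
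\end{lem}

\noindent{\bf Proof of Lemma~\ref{inv-lem}.}
Take a common pattern of the two reducts as in Lemma~\ref{real-lem}(ii), and its realization $\Hh$. Then $\Hh\models\Th$, and $\Hh$ is finite in the finite case. Let $\Hh^+$ be the solution in $\Hh$.

By uniqueness, the translations are automorphisms of $\Hh^+$. So the $\Ll^+$-type of distinct points $(p,g),(q,h)$ has the form $f^+_{pq}(h-g)$. The $\Ll^+$-type of a point, or of a pair that includes a king, depends only on the vertices involved. Hence $\Hh^+$ realizes an $\Ll^+$-pattern with the same vertices. Call its sets of types $E^+(p,q)$. We claim that
\[\tag{1}\mbox{each $t\in E(p,q)$ has exactly one extension in $E^+(p,q)$.}\]

This is clear if $p$ or $q$ is a king. Otherwise, suppose that $f_{pq}(g)=f_{pq}(g')$ but $f^+_{pq}(g)\ne f^+_{pq}(g')$. Interchange the values of $f^+_{pq}$ at $g$ and $g'$, and interchange those of $f^+_{qp}$ at $-g$ and $-g'$. If $p\ne q$, the two operations concern different maps. If $p=q$, then $g,g',-g,-g'$ are distinct unless $g'=-g$, because $G$ has no element of order 2. When $p=q$ and $g'=-g$ the two operations coincide, and we perform the interchange once.

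In every case the new maps respect converses, so they define an expansion of $\Hh$ different from $\Hh^+$. Their ranges have not changed, so this expansion realizes the same pattern as $\Hh^+$. By Lemma~\ref{real-lem}(i) it satisfies $\Sigma$. This contradicts uniqueness and proves (1).

Now expand the $\Ll$-reduct of $\Aa$ as follows. Give $a$ the $\Ll^+$-type of the vertex $\pi a$. Give a pair $a\ne a'$ the member of $E^+(\pi a,\pi a')$ that extends its $\Ll$-type. By (1), this defines a realization of the pattern of $\Hh^+$. It satisfies $\Sigma$, so it is $\Aa$ itself. The same holds for $\Bb$. Related pairs lie over the same vertices and have the same $\Ll$-type, hence they have the same $\Ll^+$-type. \Qed

\noindent{\bf Proof of Theorem~\ref{inf-thm}.}
Call an ordinal $\alpha$ \emph{sufficient} if any two pairs in models of $\Th\cup\Sigma$ that are $\alpha$-equivalent in $\Ll$ agree on $R$. If $\alpha$ is sufficient, then $R$ is explicitly defined by the disjunction of the formulas for those $\alpha$-equivalence classes that contain a pair in $R$.

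(i) We find a sufficient ordinal by the method of \cite{BvB}. We use L\'opez-Escobar's theorem \cite{LE}: if $<$ is a well-ordering of its field in every model of an $L_{\infty,\omega}$-sentence, then the order types of these well-orderings are bounded.

Consider the structures that consist of
\begin{itemize}
\item two models $\Aa,\Bb$ of $\Th\cup\Sigma$, with pairs $(a_1,a_2)\in R^{\Aa}$ and $(b_1,b_2)\notin R^{\Bb}$ of the same $\Ll$-type;
\item a linear order $<$ with a greatest element $o_0$;
\item a ternary relation, viewed as a family of relations $Z_o\subseteq A\times B$ indexed by the order.
\end{itemize}
We require that $a_1Z_{o_0}b_1$ and $a_2Z_{o_0}b_2$. We also require, whenever $aZ_ob$ and $o'<o$, that $a,b$ satisfy the back-and-forth condition for $\Ll$ with $Z_{o'}$ in place of $Z$. One sentence of $L_{\infty,\omega}$ expresses all this.

If $\alpha$ is not sufficient, then the relations $\equiv_\beta$, $\beta\le\alpha$, give such a structure with $<$ of type $\alpha+1$. So if no ordinal is sufficient, there is such a structure with an infinite sequence $o_0>o_1>\cdots$. Then $\bigcup_jZ_{o_j}$ is a 2-isomorphism between the $\Ll$-reducts that relates the two pairs. This contradicts Lemma~\ref{inv-lem}.

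(ii) Between two finite models the relations $\equiv_k$, $k<\omega$, are eventually constant. So $\equiv_\omega$ is a 2-isomorphism if it is nonempty. By Lemma~\ref{inv-lem}, $\omega$ is sufficient for finite models.

(iii) Suppose that $R$ has no explicit definition in FO2. By compactness, there are two pairs in models of $\Th\cup\Sigma$ that satisfy the same FO2-formulas of $\Ll$ and disagree on $R$. We may take the models $\omega$-saturated. Then satisfying the same FO2-formulas of $\Ll$ is a 2-isomorphism between the reducts, contradicting Lemma~\ref{inv-lem}. \Qed

\section{Finite models suffice, and the rank is bounded}\label{fin-sec}

In this section $\Th$ and $\Sigma$ are finite theories of FO2, and $\Ll^+$ consists of the symbols occurring in them.

\begin{thm}\label{fin-thm}
Let $\Th\cup\Sigma$ have length $n$, and let $\Sigma$ be strong in the finite. Then $\Sigma$ is strong over $\Th$, and each new symbol has an explicit FO2-definition of quantifier rank at most $2^{2^{2^{O(n)}}}$.
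\end{thm}

The proof uses the following lemma, which has no hypothesis about definability.

\begin{lem}[Window lemma]\label{win-lem}
For each $n$ there is $k\le2^{2^{2^{O(n)}}}$ with the following property. Let $\varphi$ be an FO2-sentence of length $n$ with language $\Ll^+\supseteq\Ll$, and let $\Aa,\Bb\models\varphi$. Let $(a_1,a_2)$ in $\Aa$ and $(b_1,b_2)$ in $\Bb$ be $k$-equivalent in $\Ll$. Then there are finite $\Aa',\Bb'\models\varphi$ and a 2-isomorphism between their $\Ll$-reducts that relates a pair with the $\Ll^+$-type of $(a_1,a_2)$ to a pair with the $\Ll^+$-type of $(b_1,b_2)$.
\end{lem}

\noindent{\bf Proof of Lemma~\ref{win-lem}.}
We use Scott's normal form, see \cite{GKV}. After adding $O(n)$ unary symbols, there is a sentence
\[\tag{2}\forall x\forall y\,\chi_0\land\bigwedge_{j\ge1}\forall x\exists y\,\chi_j,\]
with all $\chi_j$ quantifier-free, that implies $\varphi$ and holds in some expansion of each model of $\varphi$. Expand $\Aa$ and $\Bb$ accordingly, take them disjoint, and call them the two \emph{sides}. From now on $\tp$ refers to the expanded language, and $e(a,b)$ is the $\Ll$-part of $\tp(a,b)$. The relations $\equiv_i$ refer to $\Ll$, and $[a]_i$ is the $\equiv_i$-class of $a$ in $A\cup B$.

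The \emph{label} $\ell(a)$ consists of $\tp(a)$ and the side of $a$. The \emph{mosaic} $m_i(a)$ is the set of labels occurring in $[a]_i$. It decreases as $i$ grows. Let $N=2^{O(n)}$ bound both the number of labels and the number of types, and put
\[Q=N^{N2^N+1},\qquad\rho=2^NQ(2Q)^2,\qquad k=\rho^{\,2N2^N+1}.\]
Then $k$ is within the stated bound.

A \emph{window} is an interval $[p,q]\subseteq[0,k]$ of integers, and its length is $q-p$. We will use this pigeonhole principle: if some sequences change fewer than $r$ times altogether, then each window of length $rw$ has a subwindow of length $w$ on which all of them are constant.

\medskip\noindent\emph{Step 1: choosing a window.}
For a window $J$, a set $m$ of labels and a label $l$, let
\[\nu_J(m,l)=\min\bigl(2,\ |\{a:\ell(a)=l\mbox{ and }m_i(a)=m\mbox{ for all }i\in J\}|\bigr).\]
These numbers can only grow when $J$ shrinks, and their sum is at most $2N2^N$. Start with $[0,k]$. As long as possible, pass to a subwindow that is $\rho$ times shorter and has a different $\nu$. This can happen at most $2N2^N$ times. We reach a window $I$ of length $\rho w$, with $w\ge1$, such that
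\[\tag{3}\nu_J=\nu_I\quad\mbox{for every window $J\subseteq I$ of length at least $w$.}\]

Call $a$ \emph{steady} if $m_i(a)$ is constant on $I$, and then write $m(a)$ for its value. A steady $c$ is a \emph{king} if $\nu_I(m(c),\ell(c))=1$. In this case $m(c)$ is called \emph{royal}. There are at most $N2^N$ kings. For a king $c$ and $J$ as in (3),
\[\tag{4}\mbox{if $m_i(a)=m(c)$ for all $i\in J$, then $a\equiv_ic$ for all $i\in J$.}\]
Indeed, $[a]_{\max J}$ contains an element with label $\ell(c)$. Its mosaic is $m(c)$ throughout $J$, so by (3) this element is $c$.

\medskip\noindent\emph{Step 2: cells.}
The \emph{profile} $s(a)$ consists of $\ell(a)$ and the types $\tp(a,c)$ for all kings $c$ on the side of $a$. There are at most $Q$ profiles, and the profile of a king belongs to no other element. Let $M_i(a)$ be the set of profiles occurring in $[a]_i$. This sequence changes fewer than $Q$ times. By (4), the kings give at most $2^N$ different such sequences on $I$. So there is a window $I'\subseteq I$ of length $(2Q)^2w$ on which $M_i(c)$ is constant for every king $c$.

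Call a subwindow of $I'$ \emph{medium} if it has length $2Qw$. A \emph{cell} is a set $M$ such that, for some $a$ and some medium window $J$, we have $M_i(a)=M$ for all $i\in J$. For each $s\in M$ we may choose this $a$ to have profile $s$, by moving inside $[a]_{\max J}$. For any two elements $a,b$, there is a medium window on which both $M_i(a)$ and $M_i(b)$ are constant.

The \emph{base} of a cell is the set of labels of its profiles. A cell is \emph{royal} if its base is. By (4), the royal cells are exactly the sets $M_i(c)$ with $c$ a king and $i\in I'$. The profile of a king $c$ lies in this cell $M_i(c)$ and in no other.

\medskip\noindent\emph{Step 3: links.}
For profiles $s,s'$ of the same side we define a set $T(s,s')$ of proper types.
\begin{itemize}
\item If $s$ or $s'$ is the profile of a king, it consists of the types $\tp(a,b)$ with $a\ne b$, $s(a)=s$ and $s(b)=s'$. It is empty if $s=s'$, and has one element otherwise.
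\item If neither is, it consists of all $\tp(a,b)$ such that $a\ne b$ and $a,b$ have the labels of $s,s'$, respectively.
\end{itemize}
An $\Ll$-type $e$ \emph{links} the cell $M$ to the cell $M'$ if for each $s\in M$ there is $s'\in M'$ such that $e$ is the $\Ll$-part of a member of $T(s,s')$, and for each $s'\in M'$ there is such an $s\in M$.

Let $a\ne b$ be on the same side, let $M,M'$ be cells, and let $J$ be a window of positive length. Then $e(a,b)$ links $M$ to $M'$ in each of the following cases.
\begin{description}
\item[(A)] $M_i(a)=M$ and $M_i(b)=M'$ throughout $J$.
\item[(B)] $M,M'$ are not royal, and their bases are $m_i(a),m_i(b)$ throughout $J$.
\end{description}
To see (A), let $i,i+1\in J$. Any $s\in M$ is the profile of some $a'\equiv_{i+1}a$. There is $b'\equiv_ib$ with $e(a',b')=e(a,b)$. Then $s(b')\in M'$ and $\tp(a',b')\in T(s,s(b'))$. The other direction is symmetric. For (B), use the same argument with labels in place of profiles. This works because $T(s,s')$ depends only on the labels when $s\in M$ and $s'\in M'$.

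\medskip\noindent\emph{Step 4: two patterns.}
We define a finite pattern for each side. Its vertices are the pairs $(M,s)$, where $M$ is a cell and $s\in M$ is a profile of that side. The type of the vertex is the one recorded in $s$, and
\[E((M,s),(M',s'))=\{t\in T(s,s'):\mbox{the $\Ll$-part of $t$ links $M$ to $M'$}\}.\]
We show that this set is nonempty, unless the two vertices are equal and $s$ is the profile of a king. By Step 2 and the definition of $T$, all the conditions on a pattern then follow.

Suppose first that neither cell is royal. Let $m,m'$ be their bases and $l,l'$ the labels of $s,s'$. By (3), $\nu_I(m,l)$ and $\nu_I(m',l')$ are positive. As $m,m'$ are not royal, both numbers equal 2. So there are distinct steady $a,b$ with these labels and mosaics. By (B), $\tp(a,b)$ is in our set.

Suppose now that $M$ is royal, the case of $M'$ being symmetric. Choose $a$ of profile $s$ with $M_i(a)=M$ throughout $I'$. Choose $b$ of profile $s'$ with $M_i(b)=M'$ on a medium window. If $a\ne b$, apply (A). If $a=b$, the two vertices are equal, so $a$ is not a king. Let $m$ be the base of $M$. By (3) we have $\nu_I(m,\ell(a))=2$, since the value 1 would make $a$ a king. Take distinct steady $a',b'$ with label $\ell(a)$ and mosaic $m$. By (4), $M_i(a')=M_i(b')=M$ on $I'$. By (A), $\tp(a',b')$ is in our set.

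\medskip\noindent\emph{Step 5: the models.}
Let $\Aa',\Bb'$ be finite realizations of the two patterns. Each has only types that occur on its own side, so the universal part of (2) holds in it. For the other conjuncts of (2), it is enough to show the following. For each vertex $(M,s)$ there is $a$ of profile $s$ such that every proper type $\tp(a,b)$ lies in some $E((M,s),v)$.

If $M$ is royal, choose $a$ with $M_i(a)=M$ throughout $I'$. For any $b$, the sequence $M_i(b)$ is constant on a medium window, and (A) applies.

If $M$ is not royal, choose $a$ with $M_i(a)=M$ on a medium window. For any $b$, there is a subwindow $J$ of it, of length $w$, on which $M_i(b)$ is constant. Let $m'$ be the value of $m_i(b)$ on $J$. If $m'$ is royal, then by (4) the value of $M_i(b)$ on $J$ is a royal cell, and (A) applies. Otherwise (3) gives a steady $b'$ with $\ell(b')=\ell(b)$ and $m(b')=m'$. On some medium window $M_i(b')$ is a cell $M'$, and its base is $m'$. By (B), $\tp(a,b)\in E((M,s),(M',s(b')))$.

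Thus $\Aa',\Bb'\models\varphi$. Let $Z$ relate the elements of $\Aa'$ and $\Bb'$ that lie over the same cell. Such elements have the same $\Ll$-type. Suppose that $uZu'$, with both over $M$, and that $v\ne u$ lies over $M'$ in $\Aa'$. Then $e(u,v)$ links $M$ to $M'$. By the definitions of linking and of realization, there is $v'$ over $M'$ in $\Bb'$ with $e(u',v')=e(u,v)$. The other direction is the same.

Finally, choose a medium window on which $M_i(a_1)=M_1$ and $M_i(a_2)=M_2$ are constant. Since $a_j\equiv_kb_j$, the cell $M_j$ contains both $s(a_j)$ and $s(b_j)$. So $Z$ is nonempty, and it is a 2-isomorphism for $\Ll$. If $a_1=a_2$, elements over $(M_1,s(a_1))$ and $(M_1,s(b_1))$ give the required pairs. Otherwise, by (A), the type $e(a_1,a_2)=e(b_1,b_2)$ links $M_1$ to $M_2$. Then $\tp(a_1,a_2)$ occurs in $\Aa'$ and $\tp(b_1,b_2)$ occurs in $\Bb'$, in both cases at a pair over $M_1,M_2$. These two pairs are related by $Z$. \Qed

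\noindent{\bf Proof of Theorem~\ref{fin-thm}.}
Apply Lemma~\ref{win-lem} to the conjunction of $\Th\cup\Sigma$. Suppose that two $k$-equivalent pairs in models of $\Th\cup\Sigma$ disagree on a new symbol. Then so do two related pairs in finite models, contrary to Lemma~\ref{inv-lem}. Hence $k$ is sufficient, and each new symbol has an explicit definition of rank at most $k$.

In particular, no model of $\Th$ has two solutions. Substitute the definitions into $\Sigma$, interchanging or identifying the variables where needed. The result is a finite FO2-theory that holds in all finite models of $\Th$. By the finite model property of FO2 \cite{GKV}, it holds in all models of $\Th$. So every model of $\Th$ has a solution. \Qed

\begin{cor}
It is decidable whether a finite FO2-theory $\Sigma$ is a strong implicit definition over a finite FO2-theory $\Th$.
\end{cor}

\noindent{\bf Proof.} Run two searches in parallel. One looks for explicit definitions, together with proofs that they are explicit definitions and that they solve $\Sigma$ in all models of $\Th$. The other looks for a finite model of $\Th$ in which the number of solutions is not one. By Theorem~\ref{fin-thm}, exactly one search succeeds. \Qed

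\section{Doubly exponential rank can be necessary}\label{low-sec}

\begin{thm}\label{low-thm}
For all large $n$ there are FO2-theories $\Th,\Sigma$ of length polynomial in $n$, with one new binary symbol $R$, such that $\Sigma$ is strong over $\Th$ and every explicit FO2-definition of $R$ has quantifier rank at least $2^{2^n}-2$.
\end{thm}

Each element will carry a hidden number, at which it checks one bit of a counter with $2^n$ bits. Dividing such checks among indistinguishable elements is an idea used in lower bounds for interpolant existence, see \cite{JW}. The additional difficulty here is that \emph{every} model must have exactly one solution, even when no consistent hidden numbers exist. We will let $\Sigma$ number as long an initial segment of the model as possible, and verify that the next step fails.

\medskip\noindent{\bf Proof.}
Put $N=2^n$. We write $\oplus$ and OR for the bitwise operations on numbers, and the empty OR is 0. A \emph{register} is a tuple of at most $n+1$ unary symbols, read as a number attached to each element. FO2-formulas of polynomial length can compare registers, compute successors and $\oplus$, and take the OR of numbers over a definable set of neighbours. We first use $O(n)$ new unary symbols, and replace them by $R$ at the end.

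\medskip\noindent\emph{The theory $\Th$.}
The language $\Ll$ has a unary symbol that divides the elements into \emph{posts} and \emph{nodes}. It has registers for an \emph{index} $\iota(x)<2N$ and a \emph{hint} $h(x)<N$. It has $n$ binary symbols that give each ordered pair a \emph{colour} $\gamma(x,y)<N$, and three more binary symbols $V,F,D$. A node of index 0 is a \emph{head}. A node $z$ of index at least $N$ is a \emph{probe}, and its \emph{shift} is $\delta(z)=\iota(z)-N$. The theory $\Th$ says:
\begin{itemize}
\item there is exactly one post $b_i$ of each index $i<N$, and there are no other posts;
\item $F$-edges join nodes and raise the index by one, and each node of index below $2N-1$ has an $F$-successor;
\item $D$-edges join heads, and each head has a $D$-successor.
\end{itemize}
To get all the posts with a short sentence, say that there is one of index 0, and that each one of index $i<N-1$ is accompanied by one of index $i+1$.

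The \emph{value} $c(x)$ of a head is the $N$-bit number whose bit $c_i(x)$ is 1 iff $V(x,b_i)$. Position 0 is the most significant. An edge $D(x,y)$ \emph{passes at} $i<N$ if
\[i<h(x)\Rightarrow c_i(x)=c_i(y),\qquad i=h(x)\Rightarrow c_i(x)>c_i(y).\]
If it passes everywhere, then $c(y)<c(x)$. Let $p(x)$ be the least position at which some $D$-edge from $x$ fails to pass, and let $p(x)=N$ if there is none. The \emph{key} of $x$ is $(c(x),p(x))$. The finitely many possible keys are ordered lexicographically.

\medskip\noindent\emph{Numberings.}
For a set $X$ of heads, let $X^\circ$ be the set of nodes reached from $X$ by nonempty $F$-paths. A \emph{numbering} of $X$ is a map $\lambda$ into $\{0,\dots,N-1\}$, defined on $X$, on its $D$-successors and on $X^\circ$, such that:
\begin{description}
\item[(N1)] $\lambda(x)=\lambda(y)$ if $D(x,y)$ and $x\in X$, or if $F(x,y)$ and $x\in X\cup X^\circ$;
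\item[(N2)] each $D$-edge from a head $x\in X$ passes at $\lambda(x)$;
\item[(N3)] $\gamma(x,z)\in\{\lambda(x),\ \lambda(z)\oplus\delta(z)\}$ for all $x\in X$ and all probes $z\in X^\circ$.
\end{description}
A numbering of $X$ restricts to a numbering of each subset of $X$. Also, $X$ has at most one numbering. Indeed, each $x\in X$ reaches a probe $z$ of shift 0, and then $\lambda(x)=\gamma(x,z)$ by (N1) and (N3).

Given symbols for $X$, $X^\circ$ and $\lambda$, the conjunction of (N1)--(N3) is expressed by a short FO2-sentence. For (N2), note that in the presence of (N1) it only compares $c_{\lambda(x)}(x)$ with $c_{\lambda(y)}(y)$. Each of these bits is given by a formula with one free variable.

\medskip\noindent\emph{The theory $\Sigma$.}
It consists of the following clauses. All new symbols are required to be false outside the sets on which they are specified.
\begin{description}
\item[(S1)] A key $\kappa=(c^*,p^*)$ is stored. The bits of $c^*$ are given by a unary symbol on the posts, and $p^*\le N$ by a register that is constant on the model.
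\item[(S2)] For each head $x$, the register $d(x)$ is the first position where $c(x)$ and $c^*$ differ. It is $N$ if they are equal.
\item[(S3)] $W$ is the set of heads with key less than $\kappa$, and $U$ is the set of heads with key $\kappa$. Two more symbols denote $W^\circ$ and $U^\circ$.
\item[(S4)] The register $\lambda$ is a numbering of $W$.
\item[(S5)] The registers $\eta,\mu$ are as defined below.
\item[(S6)] Either $\kappa$ is the greatest possible key, or $\mu$ is not a numbering of $W\cup U$.
\end{description}
Let us check that (S3) is expressible. We have $c(x)<c^*$ iff $d(x)<N$ and $c^*_{d(x)}=1$. If $c(x)=c^*$, then an edge $D(x,y)$ passes everywhere iff $d(y)=h(x)$ and $c(y)<c^*$. If it does not, its first failure is at $\min(d(y),h(x))$. This lets us compare $p(x)$ with $p^*$. The set $W^\circ$ consists of the nodes with an $F$-predecessor in $W\cup W^\circ$, and likewise for $U^\circ$. These recursions have unique solutions because $F$ raises the index.

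The register $\mu$ is a candidate for a numbering of $W\cup U$. On $W$ it equals $\lambda$. On $U$ there are two cases.
\begin{itemize}
\item If $p^*=N$, then $\mu(x)$ is the OR of $\lambda(y)$ over the $D$-successors $y$ of $x$, and $\eta$ is zero.
\item Let $p^*<N$. For $x\in U$ and a probe $z\in U^\circ$, call the number $p^*\oplus\delta(z)$ a \emph{pin of $x$} if $\gamma(x,z)=p^*\oplus\delta(z)$, and a \emph{pin of $z$} if $\gamma(x,z)=p^*$. For $v\in U\cup U^\circ$, let $\eta(v)$ be the OR of the pins of $v$ and of the values of $\eta$ at its $F$-successors. On $U$, put $\mu=\eta$.
\end{itemize}
At any other point $y$ where a numbering of $X=W\cup U$ must be defined, $\mu(y)$ is the OR of $\mu(x)$ over the predecessors $x$ of $y$ named in (N1). These recursions also have unique solutions. We claim that, given (S1)--(S5),
\[\tag{5}\mbox{if $W\cup U$ has a numbering $\lambda'$, then $\mu=\lambda'$.}\]

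By uniqueness, $\lambda'$ extends $\lambda$. By (N1), it is enough to prove (5) on $U$. If $p^*=N$, then each $D$-successor $y$ of $x\in U$ has a smaller value than $x$. So $y\in W$ and $\lambda(y)=\lambda'(x)$, as required.

Let $p^*<N$. By (N2) and (N1), $\lambda'$ omits the value $p^*$ on $U\cup U^\circ$. Hence, by (N3), every pin of an element $v$ equals $\lambda'(v)$. Now let $x\in U$ and $\lambda'(x)=i$. Take a probe $z$ of shift $i\oplus p^*$ reachable from $x$. By (N3), $\gamma(x,z)$ is $i$ or $p^*$. In the first case $x$ has a pin, and in the second case $z$ has one. So $\eta(x)$ is a nonempty OR of copies of $i$. This proves (5).

In a model of $\Th$, the key $\kappa$ determines all the other new symbols. By (5), the clauses can be satisfied iff $W$ has a numbering and either $\kappa$ is the greatest key or $W\cup U$ has no numbering. For the least key, $W$ is empty. For the successor of $\kappa$, the set $W$ is replaced by $W\cup U$. Since numberings restrict to subsets, exactly one $\kappa$ works, namely the greatest one for which $W$ has a numbering. Thus $\Sigma$ is strong over $\Th$.

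\medskip\noindent\emph{A model in which the solution is deep.}
Let $K=2^N-2$. Besides the posts, take the nodes
\[(l,r,i,j),\qquad0\le r\le l\le K,\quad0\le i<N,\quad0\le j<2N.\]
Such a node has index $j$, and $F$ raises $j$ by one. The head $(l,r,i,0)$ has value $l$. If $r>0$, it has a $D$-edge to $(l-1,r-1,i,0)$, and its hint is the first position where $l$ and $l-1$ differ. If $r=0$, it has a $D$-loop, and its hint is $i\oplus1$. The colour from a head to a probe is
\[\gamma\bigl((l,r,i,0),(l',r',i',N+\delta)\bigr)=\begin{cases}i&\mbox{if }r\le r',\\ i'\oplus\delta&\mbox{if }r'<r.\end{cases}\]
All other colours and hints are 0, and there are no other edges. This is a model of $\Th$, and the third coordinate is a numbering of all the heads. So in its solution $\kappa$ is the greatest key, all heads are in $W$, and $\lambda$ is the third coordinate.

Write $u\sim_qu'$ if $u=u'$, or if $u,u'$ are nodes with the same first and fourth coordinates and with second coordinates at least $q$. We show that
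\[\tag{6}u\sim_{q+1}u'\quad\mbox{implies}\quad u\equiv_qu'.\]
This is clear for $q=0$. Let $q\ge1$, $u\sim_{q+1}u'$ and $u\ne u'$. By induction and symmetry, it is enough to find, for each $v$, some $v'\sim_qv$ with $\tp(u,v)=\tp(u',v')$. If $v$ is a post, take $v'=v$.

Call a node a \emph{neighbour} of $u$ if it equals $u$ or is joined to $u$ by $F$ or $D$, in either direction. Distinct neighbours of $u$ differ in the first or the fourth coordinate. Each neighbour $v$ of $u$ corresponds to the neighbour $v^*$ of $u'$ with the same first and fourth coordinates. We have $v^*\ne v$, $v^*\sim_qv$ and $\tp(u,v)=\tp(u',v^*)$. This settles the neighbours of $u$.

Suppose that one of $u,v$ is a head and the other is a probe. Then only the colour between them has to be matched. If the second coordinate of $v$ is at most $q$, this colour depends on $v$ alone, for both $u$ and $u'$, and we take $v'=v$. Otherwise, lower the second coordinate of $v$ to $q$, and choose its third coordinate so that it gives the required colour.

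In the remaining case, no relation holds between $u$ and $v$. If $v$ is not a neighbour of $u'$, take $v'=v$. Otherwise $v=v_0^*$ for a neighbour $v_0$ of $u$. Then $v_0$ is not a neighbour of $u'$, and we take $v'=v_0$. This proves (6).

By (6), the heads $u=(K,K,0,0)$ and $u'=(K,K,1,0)$ satisfy $u\equiv_{K-1}u'$. They differ in a bit of $\lambda$.

Finally, let $P_0,\dots,P_t$ be the new unary symbols. For large $n$ we have $t<N$. Replace $P_j(x)$ by the formula saying that $R(x,b_j)$, and require that $R(x,y)$ holds only if $y\in\{b_0,\dots,b_t\}$. The definition remains strong and of polynomial length. For some $j$, the pairs $(u,b_j)$ and $(u',b_j)$ disagree on $R$, although they are $(K-1)$-equivalent. So an explicit definition of $R$ has rank at least $K$. \Qed

\noindent{\bf On the limits of the results and on related work.}

(1) Theorem~\ref{fin-thm} fails for infinite $\Th$. Let $\theta_m(x)$ be an FO2-formula saying that a walk of length $m$ along a relation $S$ starts at $x$. The finite models of the sentences
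\[\exists x\,\theta_m\to\exists x(\theta_m\land\lnot\theta_{m+1}),\qquad m<\omega,\]
are the finite acyclic directed graphs. In each of them, the condition $P(x)\leftrightarrow\lnot\exists y(S(x,y)\land P(y))$ has exactly one solution. On directed paths this solution gives the parity of the distance to the end, which is not first-order definable.

(2) Counting quantifiers cannot be added in Theorem~\ref{inf-thm}. With two variables and counting, we can say that the model is a complete graph on six points whose edges are coloured by five perfect matchings; compare \cite{KSS}. All points of such a model satisfy the same formulas of this logic.

Yet the model is rigid. A nontrivial automorphism would have no fixed point, and it would interchange each point with its image. So it would fix exactly three edges. But, being an involution, it fixes one of the three edges of each of the five colours. The complete graph on six points has six 1-factorizations, so there are $6\cdot5!=6!$ models on a given universe. By rigidity they are all isomorphic. The diagram of one of them, written with six new singleton predicates, is therefore a strong implicit definition that cannot be made explicit.

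(3) Jung and Wolter \cite{JW} prove a version of Lemma~\ref{win-lem} in which the given models are already 2-isomorphic. Together with Lemma~\ref{inv-lem} and compactness, their result also yields Theorem~\ref{fin-thm} without the bound on the rank. Lemma~\ref{win-lem} shows that our bound holds whenever an explicit FO2-definition exists at all, whether or not $\Sigma$ is strong.

\begin{qes}
Does every strong implicit FO2-definition of length $n$ have an explicit definition of quantifier rank $2^{2^{n^{O(1)}}}$?
\end{qes}

\begin{qes}
Does $L^2_{\omega_1,\omega}$ have the weak Beth definability property for countable theories?
\end{qes}

\end{document}
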